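\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathpazo,amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\KL}{\mathsf D}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tp}{^{\mathsf T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Total variation thresholds for the first coordinates\\
of Lorentzian words via two-point marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(Z_1,\ldots,Z_N)$ be an exchangeable word whose occupation polynomial
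is Lorentzian and whose letters all have probability at least $\beta/N$.
We prove that, for $k\le N/\log^5N$, the dependence between its first $k$
coordinates is controlled by the law of the first two. If $\chi^2$ is the
chi-square divergence of that law from independence, then the first $k$
coordinates are asymptotically independent in total variation exactly when
$k\chi\to0$. For $k=o(N/\log^5N)$, we identify their distance from any
i.i.d.\ sample, up to $o(1)$, with a distance between two explicit product
measures. We also show that the entropy lower bound given by the
strengthened Han inequality is asymptotically an equality. The exponent $5$
cannot be lowered below $1$. The proof rests on a Hilbert--Schmidt bound for
the third moments of a Lorentzian word in terms of its second moments.
\end{abstract}

\section{Introduction}

Many random words are made of independent letters conditioned on
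constraints on how often each letter occurs. For uniform parking functions,
Kortchemski~\cite{Kor26} found how many letters must be read before the
conditioning can be detected, using the Lorentzian property of the
occupation polynomial. We answer this question for all Lorentzian words
without rare letters, outside a logarithmic window below the length of the
word. The answer depends only on the joint law of two coordinates.

A random vector $(Z_1,\ldots,Z_N)\in[d]^N$ is a \emph{Lorentzian word} if
it is exchangeable and the polynomial $\E[z_{Z_1}\cdots z_{Z_N}]$ is
Lorentzian~\cite{BH20}. This means that the polynomial and each of its
nonzero partial derivatives, of every order, are log-concave on
$(0,\infty)^d$. By~\cite[Theorem~3.10]{BH20}, i.i.d.\ letters form such a
word when their occupation vector is conditioned to lie in an M-convex set,
that is, to be an integer base of a polymatroid. This covers parking
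functions, capacity constraints and Hall-type matching conditions. Randomly
ordered weighted matroid bases are further examples. Let $P_k$ be the law of
$(Z_1,\ldots,Z_k)$, let $\mu=P_1$, and put
$$
 h(a,b)=\frac{P_2(a,b)}{\mu(a)\mu(b)}-1,\qquad
 \chi^2=\sum_{a,b}\mu(a)\mu(b)h(a,b)^2,\qquad
 D_k=\KL(P_k\Vert\mu^{\otimes k}),
$$
where $\KL$ is relative entropy. Our only hypothesis is that, for a fixed
$\beta>0$,
\begin{equation}\label{H}
 \mu(a)\ge\beta/N\qquad\text{for every }a\in[d].\tag{H}
\end{equation}

The comparison of $P_k$ with product measures goes back to Stam~\cite{Sta78}
and Diaconis and Freedman~\cite{DF80}. For parking functions it was studied
in~\cite{DH17,Bel23,Kor26}. The strongest general result we know for
Lorentzian words comes from the strengthened Han inequality of Lee and
Seo~\cite[Lemma~3.7]{LS26}. As shown in the proof
of~\cite[Lemma~3.1]{Kor26}, it makes $D_k/\binom k2$ nondecreasing, so that
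\begin{equation}\label{eq:han}
 \binom k2D_2\le D_k\le\frac{k(k-1)}{N(N-1)}D_N.
\end{equation}
Arnese and Lacker~\cite{AL26} proved an analogue of the upper bound for
strongly log-concave densities. This upper bound involves the whole word,
and it can miss the threshold by a power of $N$
(Section~\ref{sec:examples}). We show that it is the lower bound which gives
the true order.

\begin{theorem}\label{thm:main}
For every $\beta>0$ there is a constant $C$ such that the following holds.
For every Lorentzian word of length $N\ge3$ satisfying~\eqref{H} and every
$2\le k\le N/\log^5N$, with $s=\binom k2\chi^2$,
$$
 \frac{s}{14+s}\le\TV(P_k,\mu^{\otimes k})
 \le\Bigl(1-e^{-C(s+N^{-48})}\Bigr)^{1/2}.
$$
The lower bound holds for all $2\le k\le N$.
\end{theorem}

In this range the distance tends to $0$ if and only if $k\chi\to0$, and to
$1$ if and only if $k\chi\to\infty$. So the threshold is $1/\chi$ when
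$1/\chi=o(N/\log^5N)$, and it is always within a factor $O(\log^5N)$ of
$N\wedge(1/\chi)$. Exchangeability alone gives nothing of the kind. A word
in $[N]^N$ which is a uniform constant word with probability $1/N$, and a
uniform permutation otherwise, has $\chi=0$ but threshold $\sqrt N$.

The second theorem describes the transition, against an arbitrary i.i.d.\
reference. It says that $k$ coordinates are as easy to detect as $k$
independent letters together with $\binom k2$ \emph{independent} pairs.

\begin{theorem}\label{thm:profile}
Fix $\beta>0$. Consider Lorentzian words of length $N\to\infty$
satisfying~\eqref{H}, and arbitrary laws $q=q_N$ on their alphabets. If
$2\le k=o(N/\log^5N)$, then
$$
 \TV(P_k,q^{\otimes k})
 -\TV\Bigl(\mu^{\otimes k}\otimes P_2^{\otimes\binom k2},\;
 q^{\otimes k}\otimes(\mu\otimes\mu)^{\otimes\binom k2}\Bigr)
 \longrightarrow0.
$$
In particular, suppose that $q>0$, put $g=\mu/q-1$, and assume that
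$k\|g\|_{L^2(q)}^2\to\sigma_1^2<\infty$,
$\binom k2\chi^2\to\sigma_2^2<\infty$ and
$k\|g\|_{L^3(q)}^3+k^2\|h\|_{L^3(\mu\otimes\mu)}^3\to0$. Then, with $\Phi$
the standard normal distribution function,
$$
 \TV(P_k,q^{\otimes k})\longrightarrow
 2\Phi\Bigl(\tfrac12\sqrt{\sigma_1^2+\sigma_2^2}\Bigr)-1.
$$
\end{theorem}

The general formula also covers non-Gaussian transitions, such as the
birthday profile $1-e^{-s}$ of a uniform permutation. Behind both theorems
is a converse to the left inequality in~\eqref{eq:han}.

\begin{theorem}\label{thm:reverse}
In the setting of Theorem~\ref{thm:main},
$$
 \binom k2D_2\le D_k\le C\binom k2\bigl(D_2+N^{-50}\bigr).
$$
In the setting of Theorem~\ref{thm:profile},
$D_k=\binom k2\bigl(D_2+o(D_2+N^{-50})\bigr)$.
\end{theorem}

Section~\ref{sec:examples} shows that~\eqref{H} cannot be dropped, and that
Theorem~\ref{thm:main} is false with $\log^\alpha N$ in place of $\log^5N$
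for every $\alpha<1$. We do not determine the best exponent. The threshold
$n/\log n$ of classical parking functions lies in the remaining window. It
is reached by the argument of~\cite{Kor26}: by~\eqref{eq:han} and Pinsker's
inequality, the conclusion of Theorem~\ref{thm:profile} also holds whenever
$k^2D_N/N^2\to0$. The profile found there is the case
$\sigma_1^2=4\lambda/\pi$, $\sigma_2=0$.

\paragraph{Main steps of the proof.}
We reveal the letters one at a time and follow the conditional covariance of
two unrevealed letters. This is a discrete form of stochastic
localization~\cite{Eld13,CE25}. The increments of the covariance matrix are
given by a third moment tensor, and the central point
(Proposition~\ref{prop:third}) is to bound this tensor by the matrix itself.

This plays the role of Talagrand's lemma~\cite{Tal96} in the noise
sensitivity theorem of Benjamini, Kalai and Schramm~\cite{BKS99}; the
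parallel between monotonicity in degree one and convexity in degree two
appears in~\cite{DNS22}. Those arguments treat one nonnegative influence at
a time. That is not possible here, since distinct letters can be positively
correlated~\cite{HSW22} and the covariance has a sign only as a matrix. We
sort the indices of the tensor by eigenvalue, an idea used by
Guan~\cite{Gua24} for the slicing problem. Blocks with indices at different
scales are then handled by passing to \emph{fourth} moments, exchanging two
pairs of coordinates, and applying a matrix concentration inequality.

\paragraph{Notation.}
Constants $c,C$ may change from line to line. They are absolute in
Sections~\ref{sec:prelim} and~\ref{sec:third}, and may depend on $\beta$
afterwards. We write $\nu[f]=\sum_a\nu(a)f(a)$, $|v|$ for the Euclidean
norm, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the Hilbert--Schmidt
norm and inner product, $\|\cdot\|_\op$ for the operator norm, and
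$\preceq$ for the semidefinite order. The orthogonal projection on a
subspace $J$ is $\Pi_J$.

\section{Two-point marginals and Efron--Stein inequalities}
\label{sec:prelim}

In Sections~\ref{sec:prelim} and~\ref{sec:third}, $(Z_1,\ldots,Z_n)$ is a
Lorentzian word with marginal $\nu$. We do not assume~\eqref{H}, and $h$ is
defined as above on the support of $\nu$. We use three known facts.
\begin{enumerate}
\item[(L1)] Deleting some coordinates, or conditioning on them, leaves a
Lorentzian word, because Lorentzian polynomials are preserved by nonnegative
directional derivatives~\cite[Corollary~2.11]{BH20}.
\item[(L2)] $\Cov(f(Z_1),f(Z_2))\le0$ for every $f:[d]\to\R$. Indeed, the
law of $(Z_1,Z_2)$ is a matrix with exactly one positive
eigenvalue~\cite{BH20}, and $1$ and $f-\nu[f]$ are orthogonal for its
quadratic form.
\item[(L3)] $\E\prod_{i\le j}z(Z_i)\le\nu[z]^j$ for $z\ge0$ and $j\le n$
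\cite[Equation~(3.6)]{LS26}.
\end{enumerate}

\subsection{The two-point marginal}

Given a weight $w:[d]\to(0,\infty)$, put $\psi(a)=w(a)^{-1/2}e_a\in\R^d$ and
$$
 \xi_i=\psi(Z_i)-\E\psi(Z_i),\qquad
 A=-\E[\xi_1\xi_2\tp],\qquad T=\E[\xi_1\otimes\xi_2\otimes\xi_3].
$$
The tensor $T$ is symmetric, and we write
$T(v)=\E[\langle v,\xi_1\rangle\xi_2\xi_3\tp]$. For $Y=(Z_1,\ldots,Z_j)$ with
$j\le n-2$, let $\nu^Y$ be the conditional law of $Z_n$, and let
$$
 \delta^Y=\E[\xi_n\mid Y],\qquad
 A^Y=-\Cov(\psi(Z_{n-1}),\psi(Z_n)\mid Y).
$$

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] $|h|\le1$, and $\nu[h(a,\cdot)^2]\le1/(n-1)$ for every $a$.
\item[(ii)] $0\preceq A\preceq\frac{\max(\nu/w)}{n-1}\Id$.
\item[(iii)] $\E A^Y-A=\E[\delta^Y(\delta^Y)\tp]\preceq\frac j{n-j}A$.
\item[(iv)] For $t>0$, each of the events
$\{\#\{i\le j:Z_i=a\}>2j\nu(a)+t\}$ and
$\{\nu^Y(a)>2\nu(a)+t/(n-j)\}$ has probability at most $e^{-t}$.
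\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the operator with kernel $h$ on $L^2(\nu)$. Its quadratic
form is $\Cov(f(Z_1),f(Z_2))$. By (L2) and $\Var\sum_if(Z_i)\ge0$, its
spectrum lies in $[-1/(n-1),0]$. Hence
$0\preceq\mathcal K^2\preceq-\mathcal K/(n-1)$. The kernel $-h$ is positive
semidefinite with diagonal at most $1$, and (i) follows.

Taking $f=\langle v,\psi\rangle$ gives (ii). It also gives the inequality in
(iii) for $j=1$, since then $\langle v,\delta^Y\rangle=\mathcal Kf(Z_1)$. The
equality in (iii) is the law of total covariance. Applying the case $j=1$ to
the successive conditional words gives
$\E A^Y\preceq\prod_{i<j}\frac{n-i}{n-i-1}A=\frac n{n-j}A$.

If $X$ counts the letter $a$ among $m$ given coordinates, then
$\E e^X\le e^{2m\nu(a)}$ by (L3). Moreover $(n-j)\nu^Y(a)=\E[X\mid Y]$ when
$X$ counts $a$ among the last $n-j$ coordinates. The inequalities of Jensen
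and Markov give (iv).
\end{proof}

\subsection{Efron--Stein inequalities}

Let $Y=(Z_1,\ldots,Z_j)$ with $j\le n$, and let $Y_{-i}$ be $Y$ without its
$i$th coordinate. The first part of the next lemma is the spectral gap bound
of~\cite{ALOV24}. We include the short proof.

\begin{lemma}\label{lem:ES}
If $f$ is a symmetric function of $Y$, then
$\Var f\le\sum_{i\le j}\E\Var(f\mid Y_{-i})$. If $g$ is a symmetric kernel
with $\nu[g(a,\cdot)]=0$ for all $a$, then
\begin{equation}\label{eq:Ustat}
 \Var\sum_{i<i'\le j}g(Z_i,Z_{i'})\le6\binom j2\nu^{\otimes2}[g^2].
\end{equation}
\end{lemma}

\begin{proof}
Put $M_i=\E[f\mid Z_1,\ldots,Z_i]$ and $v_i=\E(M_i-M_{i-1})^2$. Condition on
$Z_1,\ldots,Z_{i-2}$. Then $F=M_i-M_{i-2}$ is a centered symmetric function
of $(Z_{i-1},Z_i)$. Let $\phi(Z_{i-1})=\E[F\mid Z_{i-1}]$ and
$S=\phi(Z_{i-1})+\phi(Z_i)$. We have $\E[FS]=2\E\phi^2$, and
$\E S^2\le2\E\phi^2$ by (L2). Cauchy--Schwarz gives $\E F^2\ge2\E\phi^2$,
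and averaging gives $v_i\ge v_{i-1}$. So $\Var f\le jv_j$, which is the first
claim.

Write $g_{ii'}=g(Z_i,Z_{i'})$. The variance in~\eqref{eq:Ustat} is at most
$$
 j\,\E\Bigl(\sum_{i=2}^jg_{1i}\Bigr)^2
 =j(j-1)\bigl(\E g_{12}^2+(j-2)\E[g_{12}g_{13}]\bigr).
$$
Since $h\le1$, we have $\E g_{12}^2\le2\nu^{\otimes2}[g^2]$. By (L2) for the
word conditioned on $Z_1=a$, and Lemma~\ref{lem:basic}(i),
$$
 \E[g_{12}g_{13}\mid Z_1=a]\le\nu[g(a,\cdot)h(a,\cdot)]^2
 \le\frac{\nu[g(a,\cdot)^2]}{n-1}.\qedhere
$$
\end{proof}

Let $Y^{(i)}$ be obtained from $Y$ by replacing $Z_i$ with a fresh sample
$Z_i'$ from its conditional law given $Y_{-i}$. Write $\E'$ for the
expectation given $Y$. The following passage to matrices is due to Huang and
Tropp~\cite{HT21}; see also~\cite{GKS21,Erc26}.

\begin{lemma}\label{lem:matrix}
Let $F$ be a symmetric function of $Y$ with values in the symmetric
matrices, and let $\Gamma=\sum_i\E'(F(Y)-F(Y^{(i)}))^2$. For $p\ge1$,
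$$
 \E\tr|F-\E F|^{2p}\le(2p^2)^p\,\E\tr\Gamma^p.
$$
\end{lemma}

\begin{proof}
Let $G=F(Y)-F(\tilde Y)$ with $\tilde Y$ an independent copy of $Y$, and let
$\varphi(t)=\operatorname{sgn}(t)|t|^p$. By symmetry $\E\varphi(G)=0$. For
symmetric matrices $a,b$, expanding in their eigenbases gives
$$
 \|\varphi(a)-\varphi(b)\|^2\le
 p^2\tr\bigl((a-b)^2(|a|^{2p-2}+|b|^{2p-2})\bigr).
$$
Apply Lemma~\ref{lem:ES} to each entry of $\varphi(G)$, in $Y$ and in
$\tilde Y$. As $(Y,Y^{(i)})$ is an exchangeable pair, we obtain
$\E\tr|G|^{2p}\le2p^2\E\tr(\Gamma|G|^{2p-2})$. H\"older's inequality and
then Jensen's inequality conclude.
\end{proof}

\section{Third moments}\label{sec:third}

\begin{proposition}\label{prop:third}
Suppose that $n\ge3$, $d\le n^2$, and $w(a)\ge\max(\nu(a),1/n)$ for all
$a$. Then
$$
 \|T\|^2\le C\,\frac{\log^4n}{n}\bigl(\|A\|^2+n^{-58}\bigr).
$$
\end{proposition}

\subsection{An auxiliary sample}

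We may assume that $n$ is large. Let $\ell=\lfloor n/10\rfloor$,
$Y=(Z_1,\ldots,Z_\ell)$, $\delta=\delta^Y$, and
$$
 x=\frac1{\sqrt\ell}\sum_{i\le\ell}\xi_i,\qquad
 H=\E[\xi_{n-1}\xi_n\tp\mid Y]=\delta\delta\tp-A^Y,\qquad
 \Sigma=\delta\delta\tp+A^Y.
$$
Exchangeability and Lemma~\ref{lem:basic} give
\begin{equation}\label{eq:HT}
 \E H=-A,\qquad\E[x_cH]=\sqrt\ell\,T(e_c),\qquad
 \E\Sigma\preceq2A,\qquad\|A\|_\op\le1/\ell.
\end{equation}
Since $A^Y\succeq0$, we have
$|v\tp Hv'|^2\le(v\tp\Sigma v)(v'^{\mathsf T}\Sigma v')$, and
$|\tr(HW)|\le\tr(\Sigma B)$ whenever $-B\preceq W\preceq B$. Put
$\Delta_i=\psi(Z_i)-\psi(Z_i')$. Since $w\ge1/n$, the quantities
$|\xi_i|^2$, $|\Delta_i|^2$ and $\|\Sigma\|_\op$ are at most $C\ell$.

Say that a random variable $\zeta\ge0$ has \emph{order $r$} if
$(\E\zeta^p)^{1/p}\le Cp^r$ for all $p\ge\log n$. Orders add under products.
For matrices of size at most $n^5$, Lemma~\ref{lem:matrix} shows that
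\begin{equation}\label{eq:order}
 \|\Gamma\|_\op\text{ has order }2r\quad\Longrightarrow\quad
 \|F-\E F\|_\op\text{ has order }r+1.
\end{equation}

Let $\Lambda$ be the least number $\ge1$ such that $\Lambda w$ dominates the
empirical measure of $Y$ and, for each $i$, the conditional law of $Z_i$
given $Y_{-i}$. By Lemma~\ref{lem:basic}(iv) and a union bound,
$\P(\Lambda>2+Ct)\le n^3e^{-t}$. So $\Lambda$ has order $1$. As
$|\E\psi(Z_1)|\le1$, we have
$\ell^{-1}\sum_i(\xi_i\xi_i\tp+\E'\Delta_i\Delta_i\tp)\preceq6\Lambda\,\Id$.
Therefore, for every matrix-valued linear map $U(y)=\sum_cy_cU_c$, which may
depend on $Y$,
\begin{equation}\label{eq:dom}
 \frac1\ell\sum_{i\le\ell}\Bigl(U(\xi_i)\tp U(\xi_i)
 +\E'\,U(\Delta_i)\tp U(\Delta_i)\Bigr)\preceq6\Lambda\sum_cU_c\tp U_c.
\end{equation}
Suppose now that $U$ is deterministic, with at most $n^4$ rows and columns.
Apply~\eqref{eq:order} to the symmetric dilation
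$F=\bigl(\begin{smallmatrix}0&U(x)\\U(x)\tp&0\end{smallmatrix}\bigr)$, which
is centered, and use~\eqref{eq:dom}. We get
\begin{equation}\label{eq:linear}
 \sum_cU_c\tp U_c\preceq\sigma^2\Id\ \text{ and }\
 \sum_cU_cU_c\tp\preceq\sigma^2\Id
 \quad\Longrightarrow\quad\|U(x)\|_\op/\sigma\text{ has order }3/2.
\end{equation}

Call a subspace \emph{$\lambda$-small} if $\lambda\ge n^{-30}$ and
$v\tp Av\le\lambda|v|^2$ on it. If $B\succeq0$ is deterministic, with range
in a $\lambda$-small subspace, and $\zeta$ has order $r$, then
\begin{equation}\label{eq:holder}
 \E[\zeta\tr(\Sigma B)]\le C\lambda\,(\tr B)\log^rn.
\end{equation}
Indeed, $\tr(\Sigma B)/(\lambda\tr B)$ has mean at most $2$ and is bounded by
$Cn^{31}$, so H\"older's inequality with $p=\log n$ applies.

\subsection{Block estimates}

Let $\|T\|_{I,J,K}$ be the Hilbert--Schmidt norm of $T$ restricted to
$I\times J\times K$.

\begin{lemma}\label{lem:two}
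If $J$ is $\lambda$-small and $\dim J\le m$, then
$\|T\|_{J,J,\R^d}^2\le C\lambda^2m\log^3n/n$.
\end{lemma}

\begin{proof}
Let $t=\|T\|_{J,J,\R^d}$, which we may assume positive. Put
$M_c=\Pi_JT(e_c)\Pi_J/t$ and $B=\sqrt m\sum_cM_c^2+\Pi_J/\sqrt m$. Then
$\tr B\le2\sqrt m$. Taking inverses on $J$, the matrices
$U_c=B^{-1/2}M_cB^{-1/2}$ satisfy
$$
 \sum_cU_c^2\preceq B^{-1/2}\Bigl(\sqrt m\sum_cM_c^2\Bigr)B^{-1/2}\preceq\Id.
$$
By~\eqref{eq:linear}, $\zeta=\|U(x)\|_\op$ has order $3/2$, and
$\pm\sum_cx_cM_c\preceq\zeta B$. By~\eqref{eq:HT} and~\eqref{eq:holder},
$$
 \sqrt\ell\,t=\E\tr\Bigl(H\sum_cx_cM_c\Bigr)\le\E[\zeta\tr(\Sigma B)]
 \le C\lambda\sqrt m\log^{3/2}n.\qedhere
$$
\end{proof}

This is not enough when the three indices lie at different spectral scales.
In the next lemma, the dimension of $K$ does not appear.

\begin{lemma}\label{lem:three}
Let $I$ be $\lambda'$-small, let $K$ be $\lambda$-small, and let
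$J\subset K$. If $\dim I\le m'\le m$ and $\dim J\le m$, then
$$
 \|T\|_{I,J,K}^2\le C\,\frac{\log^3n}n\,
 \lambda\bigl(\lambda m+\lambda'\sqrt{mm'}\bigr).
$$
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to two quadratic forms.}
Let $(M_j^0)$ be an orthonormal basis of the space of matrices
$\{\Pi_KT(v)\Pi_I:v\in J\}$. It has at most $m$ elements. Let $K_0\subset K$
be spanned by the eigenvectors of $\sum_jM_j^0(M_j^0)\tp$ with eigenvalue
larger than $1$, so that $\dim K_0\le m$. The matrices
$M_j=(\Pi_K-\Pi_{K_0})M_j^0$ satisfy $M_j=\Pi_KM_j\Pi_I$ and
\begin{equation}\label{eq:M}
 \Bigl\|\sum_j\alpha_jM_j\Bigr\|\le|\alpha|\ \text{ for all }\alpha,\qquad
 \sum_jM_jM_j\tp\preceq\Id,\qquad\sum_j\|M_j\|^2\le m.
\end{equation}
Let $v$ run over an orthonormal basis of $J$, and put
$S=\sum_{v,j}\langle T(v),M_j\rangle^2$. Bessel's inequality gives
$$
 \|T\|_{I,J,K}^2=\sum_{v,j}\langle T(v),M_j^0\rangle^2
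 \le2S+2\|T\|_{J,K_0,\R^d}^2.
$$
The last term is at most $C\lambda^2m\log^3n/n$, by Lemma~\ref{lem:two} for
the subspace $J+K_0$. To bound $S$, set
$$
 \mathcal Q=\sum_j\E\bigl[(M_jx)\tp A^YM_jx\bigr],\qquad
 \mathcal R=\sum_j\E\langle\delta,M_jx\rangle^2.
$$
The vectors $v_j=\sum_v\langle T(v),M_j\rangle v\in J$ satisfy
$\sum_j|v_j|^2=S$. By~\eqref{eq:HT} and Cauchy--Schwarz,
$$
 \sqrt\ell\,S=\sum_j\E[v_j\tp HM_jx]
 \le(2\lambda S)^{1/2}(\mathcal Q+\mathcal R)^{1/2}.
$$
Thus $S\le2\lambda(\mathcal Q+\mathcal R)/\ell$, and it suffices to prove
\begin{equation}\label{eq:goal}
 \mathcal R\le\tfrac12\mathcal Q+C\lambda m\log n,\qquad
 |\mathcal R-\mathcal Q|\le
 C\bigl(\lambda m+\lambda'\sqrt{mm'}\bigr)\log^3n.
\end{equation}
Both proofs use the following consequence of~\eqref{eq:dom}
and~\eqref{eq:holder}:
$$
 \mathcal D:=\frac1\ell\sum_{i,j}\E\bigl[(M_j\xi_i)\tp\Sigma M_j\xi_i\bigr]
 \le6\,\E\Bigl[\Lambda\tr\Bigl(\Sigma\sum_jM_jM_j\tp\Bigr)\Bigr]
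 \le C\lambda m\log n.
$$

\emph{Step 2: the first inequality in~\eqref{eq:goal}.}
The symmetric function $f_j=\langle\delta,M_jx\rangle$ has mean
$-\sqrt\ell\langle A,M_j\rangle$. By~\eqref{eq:M},
$$
 \sum_j(\E f_j)^2\le\ell\,\|\Pi_KA\Pi_I\|^2
 \le\ell m'\|\Pi_KA^2\Pi_K\|_\op\le\lambda m.
$$
Let $\delta^i=\E[\xi_n\mid Y_{-i}]$ and $x^i=x-\xi_i/\sqrt\ell$, which are
functions of $Y_{-i}$. We have
$$
 f_j-\langle\delta^i,M_jx^i\rangle
 =\langle\delta-\delta^i,M_jx^i\rangle
 +\langle\delta,M_j\xi_i\rangle/\sqrt\ell.
$$
Lemma~\ref{lem:basic}(iii), for the word conditioned on $Y_{-i}$, gives
$$
 \E\bigl[(\delta-\delta^i)(\delta-\delta^i)\tp\mid Y_{-i}\bigr]
 \preceq\frac{A^{Y_{-i}}}{n-\ell}\preceq\frac{\E[A^Y\mid Y_{-i}]}{n-\ell}.
$$
Hence, by Lemma~\ref{lem:ES},
$$
 \sum_j\Var f_j
 \le\frac2{n-\ell}\sum_{i,j}\E\bigl[(M_jx^i)\tp A^YM_jx^i\bigr]+2\mathcal D
 \le\frac{4\ell\mathcal Q+4\mathcal D}{n-\ell}+2\mathcal D.
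$$
Since $4\ell/(n-\ell)\le1/2$, the first inequality follows.

\emph{Step 3: exchanging two pairs of coordinates.}
By the definition of $H$,
$$
 \mathcal R-\mathcal Q=\frac1\ell\sum_j\sum_{i,i'\le\ell}
 \E\bigl[\langle\xi_{n-1},M_j\xi_i\rangle\langle\xi_n,M_j\xi_{i'}\rangle\bigr].
$$
The terms with $i=i'$ contribute at most $\mathcal D$ in absolute value. In
the others, exchange the coordinates $(i,i')$ and $(n-1,n)$. Their total
becomes
$$
 \E\tr(HW),\qquad\text{where}\quad
 W=\frac1\ell\sum_{i\ne i'}\sum_jM_j\tp\xi_i\xi_{i'}\tp M_j.
$$
The gain is that $W$ acts on the low-dimensional space $I$. We have
$\E W=-(\ell-1)\sum_jM_j\tp AM_j$, so
$|\tr(\E H\,\E W)|\le\ell\|A\|_\op\lambda m\le\lambda m$. Put
$$
 \tau=\sqrt{m/m'}\ge1,\qquad B=\tau^{-1}\sum_jM_j\tp M_j+\tau\Pi_I,\qquad
 F=B^{-1/2}WB^{-1/2},
$$
with inverses on $I$. Then $\tr B\le2\sqrt{mm'}$. We show below that
$\zeta=\|F-\E F\|_\op$ has order $3$. As $\pm(W-\E W)\preceq\zeta B$, the
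bound~\eqref{eq:holder} then gives
$|\E\tr(H(W-\E W))|\le C\lambda'\sqrt{mm'}\log^3n$, which
proves~\eqref{eq:goal}.

\emph{Step 4: concentration of $F$.}
Let $N_j=M_jB^{-1/2}$, and let $U(y)=\sum_cy_cU_c$ be the matrix whose $j$th
row is $y\tp N_j$. Then $F=\ell^{-1}\sum_{i\ne i'}U(\xi_i)\tp U(\xi_{i'})$.
The matrix $\sum_cU_cU_c\tp$ is the Gram matrix of $(N_j)$, and
$\sum_cU_c\tp U_c=\sum_jN_j\tp N_j$. So~\eqref{eq:M} and the choice of $B$
give
\begin{equation}\label{eq:U}
 \sum_cU_cU_c\tp\preceq\tau^{-1}\Id,\qquad
 \sum_cU_c\tp U_c\preceq\tau\,\Id,\qquad\sum_jN_jN_j\tp\preceq\Id.
\end{equation}
The first bound implies $\|U(y)\|_\op^2\le|y|^2/\tau$. Resampling $Z_i$ gives
$$
 \sqrt\ell\,\bigl(F(Y)-F(Y^{(i)})\bigr)=G_i+G_i\tp-G_i'-G_i'^{\mathsf T},
 \qquad G_i=U(\Delta_i)\tp U(x),\quad
 G_i'=\frac{U(\Delta_i)\tp U(\xi_i)}{\sqrt\ell}.
$$
Let $V(y)$ be the block column $(U(y)\tp U_c)_{c\in[d]}$.
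By~\eqref{eq:dom} and~\eqref{eq:U},
\begin{align*}
 \frac1\ell\sum_i\E'\bigl(G_iG_i\tp+G_i\tp G_i\bigr)
 &\preceq6\Lambda\bigl(V(x)\tp V(x)+\tau^{-1}U(x)\tp U(x)\bigr),\\
 \frac1\ell\sum_i\E'\bigl(G_i'G_i'^{\mathsf T}+G_i'^{\mathsf T}G_i'\bigr)
 &\preceq\frac C{\tau\ell}\sum_i
 \bigl(\E'U(\Delta_i)\tp U(\Delta_i)+U(\xi_i)\tp U(\xi_i)\bigr)
 \preceq C\Lambda\,\Id.
\end{align*}
Hence
$\|\Gamma\|_\op\le C\Lambda(1+\|V(x)\|_\op^2+\tau^{-1}\|U(x)\|_\op^2)$.

By~\eqref{eq:linear} and~\eqref{eq:U}, $\tau^{-1}\|U(x)\|_\op^2$ has order
$3$. We check that~\eqref{eq:linear} also applies to $V$, with $\sigma=1$.
Put $V_b=V(e_b)$. First,
$\sum_bV_b\tp V_b=\sum_cU_c\tp(\sum_bU_bU_b\tp)U_c\preceq\Id$. Next, identify
a block vector $(y_c)_c$ with the matrix $\mathsf y$ whose rows are the
$y_c\tp$. Then $V_b\tp(y_c)_c=\sum_cU_c\tp U_by_c$ is the $b$th row of
$\sum_jN_j\mathsf y\tp N_j$. For every matrix $\mathsf z$,
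$$
 \Bigl\langle\mathsf z,\sum_jN_j\mathsf y\tp N_j\Bigr\rangle
 \le\sum_j\|\mathsf z\tp N_j\|\,\|\mathsf y\tp N_j\|
 \le\|\mathsf z\|\,\|\mathsf y\|,
$$
by the last bound in~\eqref{eq:U}. So $\sum_bV_bV_b\tp\preceq\Id$. Thus
$\|\Gamma\|_\op$ has order $4$, and $\zeta$ has order $3$
by~\eqref{eq:order}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:third}]
Let $\lambda_1\ge\cdots\ge\lambda_d\ge0$ be the eigenvalues of $A$, with an
orthonormal eigenbasis. For $2^r\le d$, let $I_r$ be spanned by the
eigenvectors with index in $[2^r,2^{r+1})$, let
$K_r=\bigoplus_{t\ge r}I_t$, and put
$\alpha_r=2^{r/2}(\lambda_{2^r}+n^{-30})$. The space $K_r$ is
$(\lambda_{2^r}+n^{-30})$-small. By the symmetry of $T$ and
Lemma~\ref{lem:three},
$$
 \|T\|^2\le6\sum_{r\le s}\|T\|_{I_r,I_s,K_s}^2
 \le C\frac{\log^3n}n\sum_{r\le s}(\alpha_s^2+\alpha_r\alpha_s)
 \le C\frac{\log^4n}n\sum_r\alpha_r^2.
$$
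Since the eigenvalues are nonincreasing and $d\le n^2$, the last sum is at
most $C(\|A\|^2+n^{-58})$.
\end{proof}

\section{Approximation by independent marginals}\label{sec:approx}

We return to a word of length $N$ satisfying~\eqref{H}. We may assume that
$N$ is large in terms of $\beta$, since otherwise the upper bounds in
Theorems~\ref{thm:main} and~\ref{thm:reverse} hold for $C$ large. Put
$$
 \kappa=\frac{\log^5N}N,\qquad\bar\chi^2=\chi^2+N^{-50},
$$
and let $k\le1/\kappa$. Write $\E_j$ for the expectation given
$Z_1,\ldots,Z_j$. Let $\mu_j$, $A_j$, $T_j$ be the marginal, the matrix and
the tensor of the conditional word $(Z_{j+1},\ldots,Z_N)$, always with the
fixed weight $w=\mu$. Let $f_j=\mu_j/\mu-1$ and
$\delta_j=\sqrt\mu\,f_j\in\R^d$. Then $(\delta_j)$ is a martingale,
$|\delta_j|^2=\mu[f_j^2]$ and $\|A_0\|=\chi$. Lemma~\ref{lem:basic} gives,
for $j\le k$,
\begin{equation}\label{eq:delta}
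 \|\E\delta_j\delta_j\tp\|_\op\le Ck/N^2,\qquad\max_a\E f_j(a)^2\le2k/N,
\end{equation}
the second bound because $(A_0)_{aa}\le\mu(a)$.

By Lemma~\ref{lem:basic}(iv) and~\eqref{H}, there is $L=C_0\log N\ge2/\beta$
such that the event $\mathcal G_j=\{\mu_j\le L\mu\}$ has probability at least
$1-N^{-100}$. All the variables estimated on $\mathcal G_j$ below are
$O(N^{10})$ everywhere. So $\mathcal G_j^c$ contributes $O(N^{-90})$ to their
expectations, and this is absorbed in the stated bounds.

The next lemma says that each revealed letter shifts the predictive law by
almost the same amount as if it had been revealed first.

\begin{lemma}\label{lem:increments}
Let $g_j=f_{j+1}-f_j$ and $\bar g_j=h(\cdot,Z_{j+1})$. For $j<k\le1/\kappa$,
$$
 \E\mu[g_j^2]\le C\bar\chi^2,\qquad\E|\delta_j|^2\le Ck\bar\chi^2,\qquad
 \E\mu[(g_j-\bar g_j)^2]\le Ck\kappa\,\bar\chi^2.
$$
\end{lemma}

\begin{proof}
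Condition on $Z_1,\ldots,Z_j$. Let $\xi,\xi'$ be $\psi(Z_{N-1}),\psi(Z_N)$
centered under $\E_j$. Put $r(c)=\mu_j(c)/\mu(c)$ and
$$
 \eta_j(c)=\E_j[\xi\mid Z_{j+1}=c],\qquad
 \theta_j(c)=\E_j[\xi\xi'^{\mathsf T}\mid Z_{j+1}=c]+A_j,
$$
both being zero if $r(c)=0$. With $\eta_j=\eta_j(Z_{j+1})$ and
$\theta_j=\theta_j(Z_{j+1})$, the definitions give $\E_j\theta_j=0$,
$\delta_{j+1}-\delta_j=\eta_j$, $A_{j+1}-A_j=\eta_j\eta_j\tp-\theta_j$ and
\begin{equation}\label{eq:palm}
 r(c)\eta_j(c)=-\frac{A_je_c}{\sqrt{\mu(c)}},\qquad
 r(c)\theta_j(c)=\frac{T_j(e_c)}{\sqrt{\mu(c)}}.
\end{equation}
We claim that on $\mathcal G_j$, for every $c$,
\begin{equation}\label{eq:three}
 \|T_j\|^2\le C\kappa(\|A_j\|^2+N^{-50}),\qquad
 |\eta_j(c)|^2\le\frac{CL}N,\qquad
 \mu_j(c)\|\theta_j(c)\|^2\le\frac{CL^2}{N^3}.
\end{equation}
The first bound is Proposition~\ref{prop:third} for the conditional word with
weight $L\mu$; this change of weight divides $\|A_j\|^2$ by $L^2$ and
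$\|T_j\|^2$ by $L^3$. The second is Lemma~\ref{lem:basic}(i) for the
conditional word.

For the third, split the remaining coordinates into two groups of sizes
$n_1,n_2\ge N/5$. Given a symmetric matrix $M$ with $\|M\|=1$, let $U$ be the
sum of $\langle\xi_i,M\xi_{i'}\rangle$ over the pairs in the first group, the
$\xi_i$ being centered under $\E_j$. Let $X$ count the letter $c$ in the
second group. Under $\E_j$, we have $\Var U\le6\binom{n_1}2L^2$
by~\eqref{eq:Ustat} and $\Var X\le n_2\mu_j(c)$ by (L2), while
$\Cov(U,X)=\binom{n_1}2n_2\,\mu_j(c)\langle\theta_j(c),M\rangle$.
Cauchy--Schwarz proves the claim.

The letters with $r(c)<1/2$ have total $\mu$-mass at most $4|\delta_j|^2$.
By~\eqref{H}, there are at most $CN|\delta_j|^2$ of them.
Use~\eqref{eq:three} for these letters and~\eqref{eq:palm} for the others. On
$\mathcal G_j$, this gives
\begin{equation}\label{eq:step}
 \E_j|\eta_j|^2\le2\|A_j\|^2+\frac{CL}N|\delta_j|^2,\qquad
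 \E_j\|\theta_j\|^2\le2\|T_j\|^2+\frac{CL^2}{N^2}|\delta_j|^2.
\end{equation}

Write $A_{j+1}-A_j=R_j+\Xi_j$, where $R_j=\E_j[\eta_j\eta_j\tp]$ and $\Xi_j$
is a martingale increment. By Lemma~\ref{lem:basic}(iii),
$0\preceq R_j\preceq3A_j/N$, so $\|R_j\|\le3\|A_j\|/N$. Set
$$
 u_j=\E\|A_j\|^2+N^{-1}\E|\delta_j|^2+N^{-50}.
$$
By~\eqref{eq:three} and~\eqref{eq:step},
$\E\|\Xi_j\|^2\le2\E|\eta_j|^4+2\E\|\theta_j\|^2\le C\kappa u_j$ and
$N^{-1}\E|\eta_j|^2\le C\kappa u_j$. Thus $u_{j+1}\le(1+C\kappa)u_j$, and
$u_j\le C\bar\chi^2$ for $j\le k$. Now~\eqref{eq:step} gives
$\E|\delta_{j+1}|^2\le(1+C\kappa)\E|\delta_j|^2+C\bar\chi^2$. Hence
$\E|\delta_j|^2\le Ck\bar\chi^2$, and then
$\E\mu[g_j^2]=\E|\eta_j|^2\le C\bar\chi^2$. Summing the increments of $A_j$
also gives
$$
 \E\|A_j-A_0\|^2\le C(k/N)^2\bar\chi^2+Ck\kappa\bar\chi^2
 \le Ck\kappa\bar\chi^2.
$$

Finally, $\eta_0(c)=\sqrt\mu\,h(\cdot,c)$, so
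$\E_j\mu[(g_j-\bar g_j)^2]=\sum_c\mu_j(c)|\eta_j(c)-\eta_0(c)|^2$. When
$r(c)\le2$, we use the following consequence of~\eqref{eq:palm}:
$$
 \eta_j(c)-\eta_0(c)=(1-r(c))\eta_j(c)-(A_j-A_0)e_c/\sqrt{\mu(c)}.
$$
When $r(c)>2$, we use $\mu_j(c)\le2(r(c)-1)^2\mu(c)$ and
$|\eta_j(c)-\eta_0(c)|^2\le CL/N$. On $\mathcal G_j$, the sum is therefore at
most $CL|\delta_j|^2/N+4\|A_j-A_0\|^2$, and the last bound follows.
\end{proof}

Call $\varphi:[-1,\infty)\to\mathbb C$ \emph{admissible} if
$\varphi(y)=y^2\phi(y)$, where $\phi$ is continuous and tends to $0$ at
infinity.

\begin{lemma}\label{lem:additive}
Let $\varphi$ be admissible, let $k\kappa\to0$, and put
$$
 S_\varphi=\sum_{i=0}^{k-1}\mu[\varphi(f_i)]
 -\binom k2\mu^{\otimes2}[\varphi(h)].
$$
Then $\E S_\varphi=o(k^2\bar\chi^2)$. If moreover $k\chi=O(1)$, then
$\E|S_\varphi|\to0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:increments}, changing $\phi$ by at most $\varepsilon$
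uniformly changes $S_\varphi$ by at most $C\varepsilon k^2\bar\chi^2$ in
$L^1$. So we may assume that $\phi\in C_c^\infty(\R)$, and we let constants
depend on it. For real $y,z$, Taylor's formula gives
\begin{gather*}
 |\varphi(y+z)-\varphi(y)-\varphi'(y)z-\varphi(z)|\le C(1\wedge|y|)z^2,\\
 |\varphi(y)-\varphi(z)|\le C(|y|+|z|)|y-z|,\qquad|\varphi'(y)|\le C|y|.
\end{gather*}
Put $\gamma(c)=\mu[\varphi(h(\cdot,c))]$, and define $\varepsilon_j$ by
$$
 \mu[\varphi(f_{j+1})]-\mu[\varphi(f_j)]
 =\gamma(Z_{j+1})+\mu[\varphi'(f_j)g_j]+\varepsilon_j.
$$
On $\mathcal G_j$ we have $\E_j\bar g_j(a)^2\le L\mu[h(a,\cdot)^2]$. Together
with~\eqref{eq:delta}, this gives
$\E\mu[(1\wedge|f_j|)\bar g_j^2]\le CL\sqrt{k/N}\,\bar\chi^2$. By
Lemma~\ref{lem:increments} and Cauchy--Schwarz,
$\E|\varepsilon_j|\le C\sqrt{k\kappa}\,\bar\chi^2$. Since $f_0=0$ and
$\mu[\gamma]=\mu^{\otimes2}[\varphi(h)]$, we obtain
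$$
 S_\varphi=\sum_{i<k}\sum_{j<i}\bigl(\gamma(Z_{j+1})-\mu[\gamma]\bigr)
 +\sum_{i<k}\sum_{j<i}\mu[\varphi'(f_j)g_j]+\varepsilon,\qquad
 \E|\varepsilon|\le C\sqrt{k\kappa}\,k^2\bar\chi^2.
$$
Both double sums are centered, which proves the first claim.

By Lemma~\ref{lem:basic}(i), $\mu[|\gamma|^2]\le C\chi^2/N$. By (L2), the
first double sum has $L^1$ norm at most $Ck\chi\sqrt{k/N}$. The terms
$\mu[\varphi'(f_j)g_j]$ are martingale increments. On $\mathcal G_j$, their
conditional variance is at most
$C|\delta_j|^2\|R_j\|_\op\le CL|\delta_j|^2/N^2$. So the second double sum
has $L^1$ norm at most $Ck^2\bar\chi\sqrt L/N$. Both bounds tend to $0$ when
$k\chi=O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reverse}]
The lower bound is~\eqref{eq:han}. The function
$\varphi(y)=(1+y)\log(1+y)-y$ is admissible and at most $y^2$, and it is at
least $y^2/3$ on $[-1,1]$. Hence $D_2=\mu^{\otimes2}[\varphi(h)]$ lies in
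$[\chi^2/3,\chi^2]$. By the chain rule,
$D_k=\sum_{i<k}\E\mu[\varphi(f_i)]$. Lemma~\ref{lem:increments} gives
$D_k\le Ck^2\bar\chi^2$, and Lemma~\ref{lem:additive} gives the asymptotic
equality.
\end{proof}

\section{Total variation estimates}

\subsection{Uniform bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound follows from Theorem~\ref{thm:reverse}, from $D_2\le\chi^2$,
and from the Bretagnolle--Huber inequality $\TV^2\le1-e^{-\KL}$
(see~\cite[Chapter~7]{PW25}).

For the lower bound, let $U(z)=\sum_{i<j\le k}h(z_i,z_j)$. Under
$\mu^{\otimes k}$, it has mean $0$ and variance $s$. Under $P_k$, it has mean
$s$, and variance at most $6s$ by~\eqref{eq:Ustat}. By Cauchy--Schwarz,
$$
 s^2=\Bigl(\sum_z\bigl(U(z)-\tfrac s2\bigr)(P_k-\mu^{\otimes k})(z)\Bigr)^2
 \le2\,\TV(P_k,\mu^{\otimes k})\bigl(7s+\tfrac{s^2}2\bigr).\qedhere
$$
\end{proof}

\subsection{The critical profile}

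\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Let $P'$ and $Q'$ be the two product measures in the statement. Replacing
$q$ with $(1-1/N)q+\mu/N$ changes both distances by at most $k/N$, so we may
assume $q>0$. Put $\rho^2=\sum_a(\sqrt{\mu(a)}-\sqrt{q(a)})^2$. Passing to
subsequences, we may assume that $k\rho^2$ and $k\chi$ converge in
$[0,\infty]$. Since $|h|\le1$, the squared Hellinger distance between $P_2$
and $\mu\otimes\mu$ is comparable to $\chi^2$.

\smallskip\noindent\emph{Degenerate cases.}
If $k\rho^2\to\infty$ or $k\chi\to\infty$, then $\TV(P',Q')\to1$. In the
first case we argue as in~\cite{Kor26}. With
$\vartheta(z)=\prod_{i\le k}\sqrt{\mu(z_i)/q(z_i)}$, (L3) gives
$$
 1-\TV(P_k,q^{\otimes k})
 \le\tfrac12\bigl(P_k[1/\vartheta]+q^{\otimes k}[\vartheta]\bigr)
 \le(1-\rho^2/2)^k\to0.
$$
If $k\rho^2$ is bounded and $k\chi\to\infty$, choose $k'=o(k)$ with
$k'\chi\to\infty$. Then $\TV(\mu^{\otimes k'},q^{\otimes k'})\to0$, so
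Theorem~\ref{thm:main} gives
$\TV(P_k,q^{\otimes k})\ge\TV(P_{k'},q^{\otimes k'})\to1$. If $k\chi\to0$,
then both distances equal $\TV(\mu^{\otimes k},q^{\otimes k})+o(1)$, again
by Theorem~\ref{thm:main}.

\smallskip\noindent\emph{The critical case.}
We are left with $k\rho^2=O(1)$ and $k\chi$ bounded away from $0$ and
$\infty$. Then $k\to\infty$, because $\chi^2\le1/(N-1)$. The log likelihood
ratio of $P_k$ against $q^{\otimes k}$, under $P_k$, is $\mathcal L_k$, where
$\mathcal L_j=\sum_{i<j}\log(\mu_i/q)(Z_{i+1})$. Let $\mathcal L'$ be the log
likelihood ratio of $P'$ against $Q'$, under $P'$.

Fix $u\in\R$, let constants depend on $u$, and put
$$
 \omega=(\mu/q)^{\mathrm iu},\qquad
 \varphi_u(y)=(1+y)^{1+\mathrm iu}-1-(1+\mathrm iu)y.
$$
The function $\varphi_u$ is admissible. For $t>0$, both
$|t^{-\mathrm iu}-1|^2$ and $|t^{-\mathrm iu}-1+\mathrm iu(t-1)|$ are at most
$C(\sqrt t-1)^2$. Taking $t=q/\mu$ gives
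$|\mu[\omega]-1|+\mu[|\omega-1|^2]\le C/k$. Therefore
$$
 c_N:=\E e^{\mathrm iu\mathcal L'}
 =\exp\Bigl(k(\mu[\omega]-1)+\binom k2\mu^{\otimes2}[\varphi_u(h)]+o(1)\Bigr),
$$
and the exponent is bounded. In particular $|c_N|\ge c>0$.

On the other side,
$\phi_j:=\E_je^{\mathrm iu(\mathcal L_{j+1}-\mathcal L_j)}$ equals
$$
 \mu[(1+f_j)^{1+\mathrm iu}\omega]
 =\mu[\omega]+\mu[\varphi_u(f_j)]
 +(1+\mathrm iu)\mu[f_j(\omega-1)]+\mu[\varphi_u(f_j)(\omega-1)].
$$
By~\eqref{eq:delta}, the third term has $L^1$ norm at most $C/N$. By
Cauchy--Schwarz, the fourth has $L^1$ norm at most
$$
 C\Bigl(\max_a\E f_j(a)^2\cdot\E|\delta_j|^2/k\Bigr)^{1/2}
 \le C\bar\chi\sqrt{k/N}.
$$
Both bounds remain $o(1)$ after summing over $j<k$. Also
$|\phi_j-1|\le C(1/k+|\delta_j|^2)$. Lemma~\ref{lem:increments} gives
$\E|\delta_j|^2\le C/k$, so by Doob's inequality
$\sum_{j<k}|\phi_j-1|^2\to0$ in probability. Put
$\Theta_j=\prod_{i<j}\phi_i$. Lemma~\ref{lem:additive} now shows that
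$\Theta_k-c_N\to0$ in probability.

We conclude with a standard stopping argument. The sequence $|\Theta_j|$ is
predictable and nonincreasing. So the last $j\le k$ with $|\Theta_j|\ge c/2$
is a stopping time, and it equals $k$ with probability tending to $1$.
Stopped at that time, $e^{\mathrm iu\mathcal L_j}/\Theta_j$ is a martingale
with mean $1$, bounded by $2/c$. Hence
$\E e^{\mathrm iu\mathcal L_k}-\E e^{\mathrm iu\mathcal L'}\to0$ for every
$u$.

By Fourier inversion and dominated convergence,
$\E G(\mathcal L_k)-\E G(\mathcal L')\to0$ for every Schwartz function $G$,
and thus for every continuous $G$ vanishing at $\pm\infty$. Each of the two
log likelihood ratios is smaller than $-t$ with probability at most
$e^{-t}$. So the convergence extends to $G(y)=1\wedge e^{-y}$. For this $G$,
the two expectations are $1-\TV(P_k,q^{\otimes k})$ and $1-\TV(P',Q')$, which
proves the first assertion.

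\smallskip\noindent\emph{The Gaussian profile.}
Under the additional assumptions, take $\mathcal L'$ for the original $q$.
For $y\ge-1$ we have
$\varphi_u(y)=\frac12(\mathrm iu-u^2)y^2+O(|y|^3)$. With
$\sigma^2=\sigma_1^2+\sigma_2^2$, it follows that
$$
 \E e^{\mathrm iu\mathcal L'}
 =\bigl(1+q[\varphi_u(g)]\bigr)^k
  \bigl(1+\mu^{\otimes2}[\varphi_u(h)]\bigr)^{\binom k2}
 \longrightarrow e^{(\mathrm iu-u^2)\sigma^2/2}.
$$
So $\mathcal L'$ converges in law to $\mathcal N(\sigma^2/2,\sigma^2)$, and
$\TV(P',Q')=\E(1-e^{-\mathcal L'})_+\to2\Phi(\sigma/2)-1$.
\end{proof}

\subsection{Bounded loads and the role of the hypotheses}
\label{sec:examples}

Let $Z$ be uniform among the words of $[d]^N$ in which no letter occurs more
than $b$ times, where $d\ge N$ and $b\ge2$. This word is Lorentzian and $\mu$
is uniform. By symmetry, $\chi^2=\varepsilon^2/(d-1)$, where
$\varepsilon=-h(a,a)=1-d\,\P(Z_1=Z_2)\ge0$.

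Given the other coordinates, $Z_1$ is uniform among the letters they use
fewer than $b$ times. So $\varepsilon$ is at most the probability that $Z_2$
occurs $b-1$ times among $Z_3,\ldots,Z_N$. Given $Z_2=a$, each of these
coordinates equals $a$ with probability at most $1/d$. The Chernoff bound
provided by (L3) gives
$$
 \chi\le\frac1{\sqrt{d-1}}\Bigl(\frac{eN}{d(b-1)}\Bigr)^{b-1}.
$$
Multinomial counts are negatively associated~\cite{JP83}. Hence $k$
independent uniform letters respect the constraint with probability at most
$e^{-E_k}$, where $E_k=d\,\P(\mathrm{Bin}(k,1/d)>b)$. In particular
$D_N\ge E_N$, and $\TV(P_k,\mu^{\otimes k})\to1$ if $E_k\to\infty$.

Take $d=N$ and $b\sim\gamma\log N/\log\log N$. Then
$\chi\le N^{-1/2-\gamma+o(1)}$. For fixed $\alpha\ge0$ and
$k\sim N/\log^\alpha N$, we have $E_k=N^{1-(1+\alpha)\gamma+o(1)}$.
\begin{itemize}
\item If $0<\gamma<1/2$, Theorem~\ref{thm:main} gives asymptotic
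independence for $k=N^t$ whenever $t<\frac12+\gamma$. The upper bound
in~\eqref{eq:han} diverges as soon as $t>\frac12+\frac\gamma2$.
\item If $0<\alpha<1$ and $1/2<\gamma<1/(1+\alpha)$, then for
$k\sim N/\log^\alpha N$ we have $k\chi\to0$ while the distance tends to $1$.
So the exponent $5$ cannot be replaced with $\alpha$.
\end{itemize}
Finally, take $b=2$, $d\sim N^{4/3}$ and $k\sim N^{9/10}$. Then
$\chi=O(1/N)$, so $k\chi\to0$, whereas $E_k\sim k^3/(6d^2)\to\infty$. Thus
Theorem~\ref{thm:main} fails without~\eqref{H}.

\section{AI use}

This paper was written by an AI model. Its proofs have not been refereed or
formally verified.

\end{document}
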